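# Feynman–Kac formula for the renormalized heat equation driven by fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a Feynman–Kac formula for the renormalized Stratonovich heat equation on $\mathbb R^d$ driven by a fractional Brownian sheet with Hurst parameters $H_0,\dots,H_d\in(\frac12,1)$, assuming only that $H_1+\dots+H_d>d-1$. The formula integrates a Wick exponential against the law of a self-attracting path, which we construct by induction on scales. It defines a weak solution, and this solution is the $L^p$ limit of the regularized solutions for every finite $p$. The assumption is necessary for convergence in $L^2$ at all times. When $2H_0+H_1+\dots+H_d<d+\frac12$, the path measure is singular with respect to Wiener measure.

## 1. Introduction

Let $W$ be a fractional Brownian sheet with Hurst parameters $H_0$ in time and $H_1,\dots,H_d$ in space, all in $(\frac12,1)$. We study the equation

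$$\frac{\partial u}{\partial t}=\frac12\Delta u+u\,\dot W,\qquad u(0,x)=f(x),\tag{1.1}$$

where $f$ is bounded and measurable. The noise $\dot W=\partial_t\partial_{x_1}\cdots\partial_{x_d}W$ has covariance

$$\Gamma(t,x)=\alpha_H|t|^{2H_0-2}\prod_{i=1}^d|x_i|^{2H_i-2},\qquad \alpha_H=\prod_{i=0}^dH_i(2H_i-1).$$

Set $\kappa=2H_0+\sum_{i=1}^dH_i-d-1$. Hu, Nualart and Song [11, Theorem 4.3] proved that, if $\kappa>0$, a weak Stratonovich solution of (1.1) is given by

$$u(t,x)=E^B\Big[f(x+B_t)\exp\Big(\int_0^t\dot W(t-r,x+B_r)\,dr\Big)\Big],\tag{1.2}$$

where $B$ is a Brownian motion independent of $W$. For $\kappa\le0$ the exponent has infinite variance, and the equation has to be renormalized.

Our purpose is to obtain a formula of this kind under the sole assumption

$$\sum_{i=1}^dH_i>d-1.\tag{1.3}$$

This is Dalang's condition for the spatial covariance, under which the Skorokhod equation is known to be solvable [10]. It is weaker than $\kappa>0$, it does not involve $H_0$, and for $d\ge2$ it allows $\kappa$ to be arbitrarily close to $-1$. The formula reads

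$$u(t,x)=\int f(x+\omega_t)\,:\!\exp\Big(\int_0^t\dot W(t-r,x+\omega_r)\,dr\Big)\!:\,\mu_t(d\omega).\tag{1.4}$$

The colons denote Wick ordering with respect to $W$. The measure $\mu_t$ is, formally, Wiener measure multiplied by

$$\exp\Big(\iint_{0<s<r<t}\Gamma(r-s,\omega_r-\omega_s)\,ds\,dr-\infty\cdot t\Big).$$

The first task is to construct $\mu_t$, which is done in Section 3. We do not estimate its density with respect to Wiener measure, since there may be none. We prove instead Gaussian upper bounds for all of its finite-dimensional densities, passing from time $\ell$ to time $M\ell$ for a fixed integer $M$. The argument works for complex interactions. Schwarz's lemma therefore turns the uniform bounds into convergence, with a rate and for every mollifier.

Section 4 contains the main result, Theorem 4.2. We show that (1.4) is the $L^p$ limit of the regularized solutions, we compute its moments, and we prove that it is a weak solution once a constant is subtracted from the noise. In Section 5 we show that (1.3) cannot be weakened, and that $\mu_t$ is singular with respect to Wiener measure when $\kappa<-\frac12$. Auxiliary estimates are collected in the Appendix.

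We end with a comparison with earlier work. Chen, Deya, Ouyang and Tindel [3] solved the renormalized equation by regularity structures for $-\frac13<\kappa\le0$. In [4] they proved that this solution has moments of all orders under conditions that reduce here to (1.3). Deya [5] recently reached $-\frac12<\kappa<0$ for $d=1$ and $f\equiv1$. The Feynman–Kac arguments in [4, 5] control the centered self-intersection functional under Wiener measure, as does that of Gu and Tsai [9] for white noise. By Theorem 5.2, the limiting weight has no Wiener density below $\kappa=-\frac12$. General renormalization theorems such as [2] concern local pathwise solutions, and give neither moments nor a Feynman–Kac formula.

The parameter range that is new here is thus $d\ge2$ and $-1<\kappa\le-\frac13$, subject to (1.3). For instance, in dimension two we cover all $H_0,H_1,H_2\in(\frac12,1)$, whereas [3, 4] require $2H_0+H_1+H_2>\frac83$. On the other hand, [3, 4, 5] allow certain parameters $H_i\le\frac12$, which we do not treat. As in [11], we do not prove uniqueness in the class of all weak solutions.

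Several ideas come from elsewhere. Cutting a self-interaction into blocks goes back to Varadhan and Le Gall (see [12]). Singular polymer measures were constructed in the repulsive case by Westwater [14] and Bolthausen [1]. The tilted Wiener measure is a standard tool for smooth noise (see [6]). The splitting of the product $u\dot W$ into a divergence and a trace is taken from [11], and the correlation inequalities used in Section 5 are those of Ginibre [8] and Fröhlich and Park [7].

## 2. Preliminaries

We take $W$ on $\mathbb R\times\mathbb R^d$, so that the regularized noise is stationary. Expectation with respect to $W$ is denoted by $E$. Let $\mathcal H$ be the Hilbert space of $W$, and let $D$ and $\delta$ be the Malliavin derivative and the divergence. For $F\in\mathbb D^{1,2}$, $\phi\in\mathcal H$ and $v\in\mathbb D^{1,2}(\mathcal H)$ we have (see [13, Section 1.3])

$$FW(\phi)=\delta(F\phi)+\langle DF,\phi\rangle_{\mathcal H},\qquad E\,\delta(v)^2\le E\|v\|_{\mathcal H}^2+E\|Dv\|^2_{\mathcal H\otimes\mathcal H}.\tag{2.1}$$

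Let $\mathcal C_t$ be the space of continuous paths $\omega:[0,t]\to\mathbb R^d$ with $\omega_0=0$, and let $P_t$ be Wiener measure on it. We write $\nu(F)=\int F\,d\nu$, and $p_v$ for the centered Gaussian density with covariance $vI$. A time horizon $T\ge1$ is fixed, and the value of $C$ may change from line to line.

### 2.1. The regularized equation

A *mollifier* is a nonnegative Schwartz function $\rho$ on $\mathbb R^{1+d}$ that has integral one and is even in $x$. For $\varepsilon=(\varepsilon_0,\varepsilon_1)\in(0,1]^2$ put

$$\rho_\varepsilon(t,x)=\varepsilon_0^{-1}\varepsilon_1^{-d}\rho(t/\varepsilon_0,x/\varepsilon_1),\qquad \dot W^\varepsilon=\rho_\varepsilon*\dot W.$$

No relation between $\varepsilon_0$ and $\varepsilon_1$ is imposed. The covariance of $\dot W^\varepsilon$ is the bounded nonnegative function $\Gamma^\varepsilon=\Gamma*\rho_\varepsilon*\check\rho_\varepsilon$, where $\check\rho(z)=\rho(-z)$. For a bounded Borel function $K$ on $\mathbb R^{1+d}$, set

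$$Y_t^K(\omega)=\iint_{0<s<r<t}K(r-s,\omega_r-\omega_s)\,ds\,dr.$$

The variable $V^\varepsilon_{t,x}(\omega)=\int_0^t\dot W^\varepsilon(t-r,x+\omega_r)\,dr$ is centered Gaussian with variance $2Y_t^{\Gamma^\varepsilon}(\omega)$. Define

$$c_\varepsilon=\log P_1\big(e^{Y_1^{\Gamma^\varepsilon}}\big),\qquad \mu_t^\varepsilon=e^{Y_t^{\Gamma^\varepsilon}-c_\varepsilon t}P_t,$$

and, for a finite signed measure $\nu$ on $\mathcal C_t$,

$$U^\varepsilon_{t,x}(\nu)=\int f(x+\omega_t)\exp\big(V^\varepsilon_{t,x}(\omega)-Y_t^{\Gamma^\varepsilon}(\omega)\big)\,\nu(d\omega).$$

By the classical Feynman–Kac formula, $u^\varepsilon(t,x)=U^\varepsilon_{t,x}(\mu_t^\varepsilon)$ is the solution of

$$\frac{\partial u^\varepsilon}{\partial t}=\frac12\Delta u^\varepsilon+u^\varepsilon(\dot W^\varepsilon-c_\varepsilon),\qquad u^\varepsilon(0,x)=f(x).\tag{2.2}$$

### 2.2. A norm on kernels

Put $a_0=2-2H_0$ and $a=d-\sum_{i=1}^dH_i$. Then $\kappa=1-a_0-a$, and (1.3) says that $a<1$. Except in Theorem 5.1 we assume (1.3), and we fix

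$$b_0\in(a_0,1),\qquad b\in(a,1),\qquad \beta=\tfrac13(2-b_0-b),\qquad\sigma=1-\beta.$$

For a complex Borel function $K$ on $\mathbb R^{1+d}$, let

$$\|K\|=\sup_{r\ne0,\ v>0,\ x}(|r|\wedge1)^{b_0}(v\wedge1)^b\int p_v(x-y)|K(r,y)|\,dy.$$

By Lemma A.1, $\|\Gamma\|<\infty$, and there is $\gamma>0$ such that for any two mollifiers $\rho,\rho'$,

$$\|\Gamma*\rho_\varepsilon*\check\rho'_{\varepsilon'}-\Gamma\|\le C(|\varepsilon|+|\varepsilon'|)^\gamma.\tag{2.3}$$

A *kernel* will mean a bounded complex Borel function that is even in $x$. Suppose that a function $\Psi$ on the kernels with $\|K\|\le R$ is bounded by $C_0$ and holomorphic along complex lines. Schwarz's lemma, applied to $z\mapsto\Psi(K+z(K'-K))$, gives

$$|\Psi(K)-\Psi(K')|\le\frac{3C_0}{R}\|K-K'\|\qquad\text{if }\|K\|,\|K'\|\le R/4.\tag{2.4}$$

### 2.3. Norms on path measures

Let $G_t$ be the law of $\sqrt2B$ on $\mathcal C_t$. Let $\pi$ be a partition $0=s_0<s_1<\dots<s_n=t$. A *$\pi$-function* is a bounded Borel function of $\omega_{s_1},\dots,\omega_{s_n}$.

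For a complex measure $\nu$ on $\mathcal C_t$, $A\ge1$ and $w\in\{0,\sigma\}$, let $\|\nu\|_{A,w}$ be the smallest constant such that

$$|\nu(F)|\le\|\nu\|_{A,w}\,s_1^{-w}A^n\,G_t(|F|)\tag{2.5}$$

for all $\pi$ and all $\pi$-functions $F$. Equivalently, the increments along $\pi$ have under $\nu$ a density bounded in modulus by

$$\|\nu\|_{A,w}\,s_1^{-w}A^n\prod_{j=1}^np_{2(s_j-s_{j-1})}(y_j).$$

We abbreviate $\|\nu\|_A=\|\nu\|_{A,0}$. These norms decrease with $A$. With $A_0=2^{d/2}$,

$$\|P_t\|_{A_0}\le1,\qquad\|\nu\|_{A,\sigma}\le t^\sigma\|\nu\|_A,\qquad|\nu(1)|\le At^{-w}\|\nu\|_{A,w}.$$

If $\nu$ is a measure on $\mathcal C_\ell$ and $\nu'$ is a measure on $\mathcal C_{t-\ell}$, then $\nu\otimes\nu'$ denotes the image of their product under concatenation of paths. Adding the point $\ell$ to $\pi$ shows that

$$\|\nu\otimes\nu'\|_{A,w}\le A\,(t/\ell)^w\,\|\nu\|_{A,w}\|\nu'\|_A.\tag{2.6}$$

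Finally, we set $A_*=4e^2A_0$.

## 3. Construction of the path measure

**Theorem 3.1.** *Suppose that (1.3) holds. There are nonzero finite positive measures $\mu_t$ on $\mathcal C_t$, not depending on $\rho$, such that for $0<t\le T$,*

$$\|\mu_t\|_{A_*}\le C,\qquad\|\mu_t^\varepsilon-\mu_t\|_{A_*}\le C|\varepsilon|^\gamma.$$

The proof rests on two lemmas. The first controls the interaction between different time cells.

**Lemma 3.2.** *Cut $[0,t]$, $t\le T$, into at most $m$ intervals, called cells, the first of which is $[0,\ell]$ with $\ell\ge t/m$. Let $K,L$ be kernels with $\|K\|\le R$. Let $Y^\times$ be the part of $Y^K_t$ in which $s$ and $r$ lie in different cells, and let $X^\times=\int_\ell^tL(r,\omega_r)\,dr$. There is $C=C(m,R,T)$ such that, for $1\le A\le A_*$ and $w\in\{0,\sigma\}$:*

*(i) $\|e^{Y^\times}\nu\|_{eA,w}\le C\|\nu\|_{A,w}$;*

*(ii) $\|(e^{Y^\times}-1)\nu\|_{A\exp(t^\beta/2),\,w}\le Ct^{2\beta}\|\nu\|_{A,w}$ if $t\le1/C$;*

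*(iii) $\|X^\times\nu\|_{2A,\sigma}\le Ct^{2\beta}\|L\|\,\|\nu\|_A$.*

*Proof.* Let $F$ be a $\pi$-function and expand the exponential. In the term of order $k$, fix the $k$ pairs of times $u_i<r_i$. The integrand is then a function on a partition with at most $n+2k$ intervals. The first point $s_1'$ of this partition satisfies $(s_1')^{-w}\le s_1^{-w}\prod_i(t/u_i)^\sigma$. Hence (2.5) gives

$$\big|\nu\big(F(e^{Y^\times}-1)\big)\big|\le\|\nu\|_{A,w}\,s_1^{-w}A^n\,G_t\big(|F|(e^{\bar Y}-1)\big),\tag{3.1}$$

where $\bar Y$ is defined like $Y^\times$, with integrand $A^2(t/s)^\sigma|K|(r-s,\omega_r-\omega_s)$.

The part of $\bar Y$ in which $r$ belongs to a given cell has the form $\int V(r,\omega_r)\,dr$, where $V$ is determined by the path in the earlier cells. This $V$ satisfies the hypothesis of Lemma A.2 with

$$\Lambda=C\sup_{\ell\le r\le t}\int_0^r(t/s)^\sigma(r-s)^{-b_0}\,ds\le Ct^{1-b_0}.$$

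Let $\pi'$ be a refinement of $\pi$ that contains the endpoints of the cells and has $n'$ intervals of length at most $h$. Applying Lemma A.2 to the cells from the last to the first, we get

$$G_t(e^{\bar Y}\mid\pi')\le\exp\big(Ct^{1-b_0}h^{1-b}n'\big)\qquad\text{whenever }Ct^{1-b_0}h^{1-b}\le1.$$

For (i), fix $h$ so that this condition holds, and take $n'\le n+m+T/h$.

For (ii), take $h=t$ and $n'\le(m+1)n$. The bound becomes $\exp(Ct^{3\beta}n)$. If $2Ct^{2\beta}\le1$, convexity gives

$$e^{Ct^{3\beta}n}-1\le2Ct^{2\beta}\big(e^{t^\beta n/2}-1\big),$$

and (ii) follows from (3.1).

For (iii), we have $|\nu(FX^\times)|\le\|\nu\|_AA^{n+1}G_t\big(|F|\int_\ell^t|L|(r,\omega_r)\,dr\big)$. By Lemma A.2, the conditional mean of the last integral given $\pi$ is at most $C\|L\|t^{1-b_0-b}n$. It remains to note that $n\le2^n$ and $s_1^\sigma t^{1-b_0-b}\le t^{2\beta}$. ∎

The second lemma is a linearized central limit estimate. Its constant does not depend on the number of cells.

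**Lemma 3.3.** *Let $\nu$ be a complex measure on $\mathcal C_\ell$ that has total mass zero and is invariant under $\omega\mapsto-\omega$. For $1\le k\le M$ put $\nu^{(k)}=P_\ell^{\otimes(k-1)}\otimes\nu\otimes P_\ell^{\otimes(M-k)}$. There is $C_1=C_1(d)$ such that, for $2A_0\le A\le A_*$,*

$$\Big\|\sum_{k=1}^M\nu^{(k)}\Big\|_A\le C_1\|\nu\|_A,\qquad\|\nu^{(1)}\|_{A,\sigma}\le C_1\|\nu\|_{A,\sigma}.$$

*Proof.* Fix a partition $\pi$ of $[0,M\ell]$ with $n$ intervals. We bound the ratio of the density of the increments under $\nu^{(k)}$ to their density under $G_{M\ell}$.

Suppose first that the $k$th cell has $n_k\ge1$ points of $\pi$ in its interior. Add the endpoints of this cell to $\pi$. There are then $n_k+1$ intervals inside the cell and at most $n-n_k+1$ outside. The ratio is therefore at most

$$\|\nu\|_AA^{n_k+1}A_0^{n-n_k+1}\le\|\nu\|_AA^{n+2}2^{n_k-n-1}.$$

Since $\sum_{k:n_k\ge1}2^{n_k}\le2^n$, these cells contribute at most $C\|\nu\|_AA^n$ in total.

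Suppose next that the $k$th cell lies in one interval of $\pi$, of length $\tau$. The increment over this interval has density $g*p_{\tau-\ell}$, where $g$ is the density of $\omega_\ell$ under $\nu$, and the other increments are Brownian. The function $g$ is even and has integral zero. By Lemma A.3 the ratio is at most

$$C\|\nu\|_{A,w}\,\ell^{-w}\,(\ell/\tau)\,A_0^n.\tag{3.2}$$

The interval contains at most $\tau/\ell$ cells. With $w=0$, all cells of this second type contribute at most $C\|\nu\|_A\,nA_0^n\le C\|\nu\|_AA^n$. This proves the first inequality.

We turn to the second. If $s_1<\ell$, adding the point $\ell$ to $\pi$ bounds the ratio by $\|\nu\|_{A,\sigma}s_1^{-\sigma}A^{n+1}$. If $s_1\ge\ell$, use (3.2) with $\tau=s_1$, together with $\ell^{1-\sigma}/s_1\le s_1^{-\sigma}$. ∎

Given kernels $K$ and $L$, write

$$Z_t=P_t(e^{Y_t^K}),\qquad X_t^L=\int_0^tL(r,\omega_r)\,dr.$$

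When $Z_t\ne0$, write also

$$Q_t=Z_t^{-1}e^{Y_t^K}P_t,\qquad\bar X_t=Q_t(X_t^L),\qquad S_t=(X_t^L-\bar X_t)Q_t.$$

The measure $S_t$ will be needed for the trace term in Section 4. Put $A(t)=2A_0e^{t^\beta}$.

**Proposition 3.4.** *For every $R$ there is $t_0\in(0,1]$ such that, if $\|K\|\le R$, $\|L\|\le1$ and $t\le t_0$, then $Z_t\neq0$ and*

$$\|Q_t-P_t\|_{A(t)}\le t^\beta,\qquad\|S_t\|_{2A(t),\sigma}\le t^\beta.\tag{3.3}$$

*Proof.* Fix an integer $M$ with $M^\beta\ge C_1+2$.

*Step 1.* Since $K$ and $L$ are bounded, $Z_t=1+O(t^2)$, and the two norms in (3.3) are $O(t^2)$ and $O(t^{1+\sigma})$. So the claim holds for $t$ below a threshold that depends on the supremum norms of $K$ and $L$. It suffices to deduce the claim at $t=M\ell$ from the claim at $\ell$, whenever $t\le t_0(R)$. In the next two steps, constants depend on $M$ and $R$ but not on the supremum norms.

*Step 2.* Let $\tilde Q=Q_\ell^{\otimes M}$ and $\tilde S=S_\ell\otimes Q_\ell^{\otimes(M-1)}$. Substitute $Q_\ell=P_\ell+(Q_\ell-P_\ell)$ and expand. The measures $Q_\ell-P_\ell$ and $S_\ell$ are even and have mass zero, so Lemma 3.3 applies to the terms of first order. The other terms are bounded by (2.6). We obtain

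$$\max\big(\|\tilde Q-P_t\|_{A(\ell)},\ \|\tilde S\|_{2A(\ell),\sigma}\big)\le C_1\ell^\beta+C\ell^{2\beta}.\tag{3.4}$$

*Step 3.* We now restore the interaction $Y^\times$ between the $M$ cells. Since $M^\beta\ge2$, we have $A(\ell)\exp(t^\beta/2)\le A(t)$. By Lemma 3.2(ii),

$$z:=Z_t/Z_\ell^M=\tilde Q(e^{Y^\times})=1+O(\ell^{2\beta}).$$

Thus $Z_t\ne0$ if $t_0$ is small. From $Q_t=z^{-1}e^{Y^\times}\tilde Q$ we get $\|Q_t-\tilde Q\|_{A(t)}\le C\ell^{2\beta}$. Furthermore,

$$(X_t^L-\bar X_\ell)Q_t=z^{-1}e^{Y^\times}\tilde S+X^\times Q_t=:\tilde S+\mathcal R,\tag{3.5}$$

and $\|\mathcal R\|_{2A(t),\sigma}\le C\ell^{2\beta}$ by Lemma 3.2(ii) and (iii). Because $\tilde S(1)=0$, we have $S_t=\tilde S+\mathcal R-\mathcal R(1)Q_t$, where $|\mathcal R(1)|\le C\ell^{2\beta}t^{-\sigma}$. Hence $\|S_t-\tilde S\|_{2A(t),\sigma}\le C\ell^{2\beta}$.

Together with (3.4), this bounds both norms in (3.3) by $C_1\ell^\beta+C\ell^{2\beta}$. This is at most $(M\ell)^\beta$ if $t_0$ is small. ∎

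The number $t_0$ will be decreased once more in Step 1 below, and it depends on $R$ but not on $T$. Let $\log Z_t$ be the continuous branch on $[0,t_0]$ that vanishes at $0$. Define

$$c(K)=\frac{\log Z_{t_0}}{t_0},\qquad c(K,L)=\frac1{t_0}\int_0^{t_0}\bar X_t\,dt,\qquad\mu_t^K=e^{Y_t^K-c(K)t}P_t.$$

Note that $c(K,L)$ is linear in $L$.

**Proposition 3.5.** *If $\|K\|\le R$ and $t\le T$, then $c(K,K)=c(K)$ and*

$$\|\mu_t^K\|_{A_*}\le C,\qquad\big\|(X_t^L-c(K,L))\mu_t^K\big\|_{A_*,\sigma}\le C\|L\|.\tag{3.6}$$

*If $K\ge0$, then $\mu_t^K(1)\ge1/C$. If $\|K\|,\|K'\|\le R/4$, then*

$$\|\mu_t^K-\mu_t^{K'}\|_{A_*}\le C\|K-K'\|.\tag{3.7}$$

*Proof.* We may assume that $\|L\|\le1$.

*Step 1.* Let $t/2\le\ell<t\le t_0$, and consider the two cells $[0,\ell]$ and $[\ell,t]$. By (2.6), (3.3) and Lemma 3.2(ii),

$$\big|Z_t/(Z_\ell Z_{t-\ell})-1\big|\le Ct^{2\beta}.$$

We decrease $t_0$ so that the right-hand side is at most $\frac12$. Put $\Phi(t)=\log Z_t-c(K)t$. By continuity of the branch,

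$$|\Phi(s+r)-\Phi(s)-\Phi(r)|\le1\qquad(s+r\le t_0),$$

and $\Phi(0)=\Phi(t_0)=0$. Let $N=\max_{[0,t_0]}|\Phi|$. For $s\le t_0/2$, the choice $r=s$ gives $|\Phi(s)|\le(N+1)/2$. For $s\ge t_0/2$, the choice $r=t_0-s$ then gives $|\Phi(s)|\le(N+3)/2$. Therefore $N\le3$.

The first equality in (3.5) also holds for these two cells, with $\tilde S=S_\ell\otimes Q_{t-\ell}$ and $z=Z_t/(Z_\ell Z_{t-\ell})$. Taking total masses and using Lemma 3.2 gives $|\bar X_t-\bar X_\ell|\le Ct^{-\sigma}$. Summing over dyadic scales, we find $|\bar X_t-\bar X_{t_0}|\le Ct^{-\sigma}$. Since $\sigma<1$, it follows that

$$|\bar X_t-c(K,L)|\le Ct^{-\sigma},\qquad t\le t_0.\tag{3.8}$$

*Step 2.* For $t\le T$, use $m=\lceil T/t_0\rceil+1$ cells of length $\ell=t/m$. Then

$$\mu_t^K=e^{m\Phi(\ell)}e^{Y^\times}Q_\ell^{\otimes m}.$$

By (2.6) and Lemma 3.2(i), $\|\mu_t^K\|_{A_*/2}\le C$. If $K\ge0$, the same identity gives $\mu_t^K(1)\ge e^{-3m}$. Next,

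$$(X_t^L-c(K,L))\mu_t^K=e^{m\Phi(\ell)}e^{Y^\times}\big(S_\ell\otimes Q_\ell^{\otimes(m-1)}\big)+X^\times\mu_t^K+(\bar X_\ell-c(K,L))\mu_t^K.$$

The three terms are bounded by Lemma 3.2(i), Lemma 3.2(iii) and (3.8), respectively. This proves (3.6).

*Step 3.* Along a complex line of kernels, $Z_t$ is holomorphic in the parameter and jointly continuous with $t$. It does not vanish for $t\le t_0$ and $\|K\|\le R$. Hence $c(K)$ and $\mu_t^K(F)$ are holomorphic along such lines, and (3.7) follows from (3.6) and (2.4).

Finally, the map $\omega\mapsto(\omega_t-\omega_{t-r})_{r\le t}$ preserves $P_t$ and $Y_t^K$. It transforms $\partial_tY_t^K=\int_0^tK(t-s,\omega_t-\omega_s)\,ds$ into $X_t^K$. Thus $\partial_t\log Z_t=Q_t(X_t^K)$ for almost every $t$, and integration gives $c(K,K)=c(K)$. ∎

*Proof of Theorem 3.1.* By (2.3), we can choose $R$ with $\|\Gamma^\varepsilon\|\le R/4$ for all $\varepsilon$. For $K=\Gamma^\varepsilon$ we have

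$$c_\varepsilon=c(K)+\log\mu_1^K(1),\qquad\mu_t^\varepsilon=\mu_1^K(1)^{-t}\mu_t^K.\tag{3.9}$$

Proposition 3.5 and (2.3) now give

$$\|\mu_t^\varepsilon\|_{A_*}\le C,\qquad\mu_t^\varepsilon(1)\ge1/C,\qquad\|\mu_t^\varepsilon-\mu_t^{\varepsilon'}\|_{A_*}\le C(|\varepsilon|+|\varepsilon'|)^\gamma.$$

The last estimate also holds if $\varepsilon$ and $\varepsilon'$ refer to different mollifiers. The first implies $\mu_t^\varepsilon(|\omega_r-\omega_s|^4)\le C|r-s|^2$, so the family is tight. The last shows that the finite-dimensional densities converge. Hence $\mu_t^\varepsilon$ has a weak limit $\mu_t$, which does not depend on $\rho$, and the bounds pass to the limit. ∎

## 4. Feynman–Kac formula

**Definition 4.1.** A random field $u$ is a *renormalized weak solution* of (1.1) if there are deterministic constants $\hat c_\varepsilon$ such that, for all $t>0$ and $\varphi\in C_c^\infty(\mathbb R^d)$,

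$$\begin{aligned}\int u(t,x)\varphi(x)\,dx={}&\int f(x)\varphi(x)\,dx+\frac12\int_0^t\!\!\int u(s,x)\Delta\varphi(x)\,dx\,ds\\&+\lim_{\varepsilon\to0}\int_0^t\!\!\int u(s,x)\big(\dot W^\varepsilon(s,x)-\hat c_\varepsilon\big)\varphi(x)\,dx\,ds,\end{aligned}\tag{4.1}$$

where the limit is in probability.

Only the noise is regularized in (4.1). With $\hat c_\varepsilon=0$, the last term is a Stratonovich integral of the type used in [11]. For paths $\omega,\omega'\in\mathcal C_t$, write

$$J^K(\omega,\omega')=\int_0^t\!\!\int_0^tK(r-s,\omega_s-\omega'_r)\,ds\,dr.$$

**Theorem 4.2.** *Let $H_0,\dots,H_d\in(\frac12,1)$ satisfy $\sum_{i=1}^dH_i>d-1$, and let $f$ be bounded and measurable.*

*(i) The limit*

$$u(t,x)=\lim_{\varepsilon\to0}\int f(x+\omega_t)\exp\Big(V^\varepsilon_{t,x}(\omega)-\tfrac12\operatorname{Var}V^\varepsilon_{t,x}(\omega)\Big)\mu_t(d\omega)$$

*exists in $L^p$ for every $p<\infty$ and does not depend on $\rho$. This is the meaning of (1.4).*

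*(ii) For every $p<\infty$ there is $\gamma_p>0$ such that the solutions of (2.2) satisfy*

$$\sup_{0<t\le T,\ x\in\mathbb R^d}\|u^\varepsilon(t,x)-u(t,x)\|_{L^p}\le C|\varepsilon|^{\gamma_p}.$$

*(iii) For every integer $p\ge1$,*

$$E\,u(t,x)^p=\int\prod_{j=1}^pf(x+\omega^j_t)\exp\Big(\sum_{j<k}J^\Gamma(\omega^j,\omega^k)\Big)d\mu_t^{\otimes p}.$$

*(iv) The field $u$ is a renormalized weak solution of (1.1). The limit in (4.1) holds in $L^2$, and the constants $\hat c_\varepsilon$ do not depend on $f$.*

*Proof.* We divide the argument into five steps.

*Step 1.* For a kernel $K$ and a signed measure $\nu$ on $\mathcal C_t$, put

$$\Psi_p(K,\nu)=\int\prod_{j=1}^pf(x+\omega_t^j)\exp\Big(\sum_{j<k}J^K(\omega^j,\omega^k)\Big)d\nu^{\otimes p}.$$

Expand the exponential and apply (2.5) to each path. Every factor $J^K$ adds two time points in total. Hence, by Lemma A.2, for $\|K\|\le R$,

$$|\Psi_p(K,\nu)|\le\big(A_*\|f\|_\infty\|\nu\|_{A_*}\big)^p\,G_t^{\otimes p}\Big(\exp\Big(A_*^2\sum_{j<k}J^{|K|}(\omega^j,\omega^k)\Big)\Big)\le C\|\nu\|_{A_*}^p.\tag{4.2}$$

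Computing Gaussian expectations gives $E\,U^\varepsilon_{t,x}(\nu)^p=\Psi_p(\Gamma^\varepsilon,\nu)$. Taking $p$ even, we obtain

$$\|U^\varepsilon_{t,x}(\nu)\|_{L^p}\le C\|\nu\|_{A_*}.\tag{4.3}$$

Likewise, $E[U^\varepsilon_{t,x}(\nu)U^{\varepsilon'}_{t,x}(\nu)]=\Psi_2(\Gamma*\rho_\varepsilon*\check\rho'_{\varepsilon'},\nu)$, where the second factor may use another mollifier $\rho'$. The function $\Psi_2$ is holomorphic in $K$. So (4.2), (2.4) and (2.3) yield

$$E\big|U^\varepsilon_{t,x}(\mu_t)-U^{\varepsilon'}_{t,x}(\mu_t)\big|^2\le C(|\varepsilon|+|\varepsilon'|)^\gamma.$$

Interpolation with (4.3) proves (i), with a polynomial rate that is uniform in $t\le T$ and $x$. In particular, $u$ has a jointly measurable version. Since

$$u^\varepsilon(t,x)-U^\varepsilon_{t,x}(\mu_t)=U^\varepsilon_{t,x}(\mu_t^\varepsilon-\mu_t),$$

part (ii) follows from (4.3) and Theorem 3.1.

By (2.5), $\mu_t^{\otimes2}(|J^{\Gamma^\varepsilon}-J^\Gamma|)\le C\|\Gamma^\varepsilon-\Gamma\|\to0$. The exponentials in $\Psi_p(\Gamma^\varepsilon,\mu_t)$ are uniformly integrable, by (4.2) with $K=2\Gamma^\varepsilon$ and $f\equiv1$. Letting $\varepsilon\to0$ gives (iii).

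*Step 2.* To prove (iv), we use a second regularization parameter $\eta$ in the equation. Fix $\varphi$ and $t\le T$, and set

$$K=\Gamma^\eta,\qquad L_\varepsilon(r,y)=E\big[\dot W^\varepsilon(r,0)\dot W^\eta(0,y)\big],\qquad c_{\eta,\varepsilon}=c(K,L_\varepsilon)+\log\mu_1^K(1).$$

Let $L=L_\varepsilon-K$ and $\xi=\dot W^\varepsilon-\dot W^\eta$, and let $\Gamma_\xi$ be the covariance of $\xi$. By (2.3),

$$\|L\|+\|\Gamma_\xi\|\le C(|\varepsilon|+|\eta|)^\gamma.\tag{4.4}$$

By (3.9) and the identity $c(K,K)=c(K)$, we have $c_{\eta,\varepsilon}-c_\eta=c(K,L)$. The weak form of (2.2) therefore gives

$$\int_0^t\!\!\int u^\eta(\dot W^\varepsilon-c_{\eta,\varepsilon})\varphi-\Big(\int u^\eta(t,\cdot)\varphi-\int f\varphi-\frac12\int_0^t\!\!\int u^\eta\Delta\varphi\Big)=\int_0^t\!\!\int u^\eta\big(\xi-c(K,L)\big)\varphi.\tag{4.5}$$

Write $\xi(s,x)=W(\phi_{s,x})$. The covariance of $\xi(s,x)$ and $V^\eta_{s,x}(\omega)$ is $X_s^L(\omega)$, so that

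$$\langle Du^\eta(s,x),\phi_{s,x}\rangle_{\mathcal H}=U^\eta_{s,x}(X_s^L\mu_s^\eta).$$

By (2.1), the right-hand side of (4.5) equals $\delta(v)+\mathcal T$, where

$$v=\int_0^t\!\!\int\varphi(x)u^\eta(s,x)\phi_{s,x}\,dx\,ds,\qquad\mathcal T=\int_0^t\!\!\int\varphi(x)U^\eta_{s,x}(\nu_s)\,dx\,ds,$$

and $\nu_s=(X_s^L-c(K,L))\mu_s^\eta$.

*Step 3.* We estimate the divergence. We have

$$\|u^\eta(s,x)\|_{1,2}^2\le\|f\|_\infty^2\,(\mu_s^\eta)^{\otimes2}\big((1+J^K)e^{J^K}\big),$$

which is bounded by (4.2) applied to $2K$. Since $|\varphi|\le Cp_1$, the inequality in (2.1) gives

$$E\,\delta(v)^2\le C\int_{[0,t]^2}\int_{\mathbb R^{2d}}p_1(x)p_1(x')|\Gamma_\xi|(s-s',x-x')\,dx\,dx'\,ds\,ds'\le C\|\Gamma_\xi\|.$$

*Step 4.* We estimate the trace. Expanding the Wick exponential, we can write

$$\mathcal T=k_0+\sum_{n\ge1}\int_{t>t_1>\dots>t_n>0}\int_{\mathbb R^{nd}}k_n(\mathbf t,\mathbf y)\,:\!\prod_{j=1}^n\dot W^\eta(t_j,y_j)\!:\,d\mathbf y\,d\mathbf t.$$

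The function $k_n$ is obtained from the joint density under $\nu_s$ of $x+\omega_{s-t_1},\dots,x+\omega_{s-t_n},x+\omega_s$. One integrates the last variable against $f$, and then integrates against $\varphi(x)\,dx\,ds$.

By (3.6) and (3.9), $\|\nu_s\|_{A_*,\sigma}\le C\|L\|$. Hence $|k_0|\le C\|L\|$ and

$$\begin{aligned}|k_n|&\le C\|L\|A_*^n\int_{t_1}^t(s-t_1)^{-\sigma}p_{1+2(s-t_1)}(y_1)\,ds\ \prod_{j=2}^np_{2(t_{j-1}-t_j)}(y_j-y_{j-1})\\&\le C\|L\|A_*^n\,p_{1+2(t-t_1)}(y_1)\prod_{j=2}^np_{2(t_{j-1}-t_j)}(y_j-y_{j-1}).\end{aligned}$$

Here we used that $\sigma<1$ and that all the variances $1+2(s-t_1)$ lie in $[1,1+2T]$.

Apart from the factor $C\|L\|$, the last line is the $n$th coefficient in the same expansion of

$$\int p_1(x)\int:\!\exp\big(A_*V^\eta_{t,x}(\omega)\big)\!:\,G_t(d\omega)\,dx.$$

Because $\Gamma^\eta\ge0$, the $L^2$ norm of such a series can only increase when the coefficients are replaced by upper bounds for their absolute values. Lemma A.2 then gives

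$$E\,\mathcal T^2\le C\|L\|^2\sup_{x,x'}G_t^{\otimes2}\Big(\exp\big(A_*^2J^K(x+\omega,x'+\omega')\big)\Big)\le C\|L\|^2.$$

*Step 5.* By (4.4) and Steps 3 and 4, the left-hand side of (4.5) has $L^2$ norm at most $C(|\varepsilon|+|\eta|)^{\gamma/2}$.

Fix $\varepsilon$. The measures $Q_s$ associated with $K=\Gamma^\eta$ are probabilities, so

$$|c(K,L_\varepsilon)|\le\|L_\varepsilon\|_\infty\le\|\Gamma*\rho_\varepsilon\|_\infty.$$

Thus $c_{\eta,\varepsilon}$ stays bounded as $\eta\to0$. Let $\hat c_\varepsilon$ be one of its limit points; this choice does not involve $f$, $\varphi$ or $t$. Let $\eta\to0$ in (4.5) along the corresponding sequence, using (ii) with $p=4$. We find that (4.1), written without the limit, holds up to an error of $L^2$ norm at most $C|\varepsilon|^{\gamma/2}$. This proves (iv). ∎

**Remark 4.3.** If $\kappa>0$, we recover (1.2). Indeed, $\Gamma^\varepsilon\le C\Gamma$ by (A.2), and $Y_t^\Gamma$ has exponential moments of all orders under $P_t$ by [11, Theorem 3.3]. Dominated convergence gives $c_\varepsilon\to c:=\log P_1(e^{Y_1^\Gamma})$ and $\mu_t=e^{Y_t^\Gamma-ct}P_t$. It follows that $e^{ct}u(t,x)$ is the field (1.2).

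If $\kappa\le0$, then $P_1(Y_1^\Gamma)=\infty$. Jensen's inequality and Fatou's lemma then show that $c_\varepsilon\to\infty$.

## 5. Sharpness of the result

In this section $\rho(t,x)=\rho_0(t)\rho_1(x)$. Then

$$\Gamma^\varepsilon(r,y)=\Gamma_0^\varepsilon(r)\int_{\mathbb R^d}\cos(\theta\cdot y)\,|\hat\rho_1(\varepsilon_1\theta)|^2\,\Theta(d\theta),\qquad\Theta(d\theta)=C\prod_{i=1}^d|\theta_i|^{1-2H_i}d\theta,\tag{5.1}$$

where $\Gamma_0^\varepsilon\ge0$ is the mollification of $|r|^{-a_0}$. Consequently, the probability measure $Q_t^\varepsilon=\mu_t^\varepsilon/\mu_t^\varepsilon(1)$ is of the type considered in Lemma A.4.

### 5.1. Necessity of the condition on the Hurst parameters

**Theorem 5.1.** *Let $f\equiv1$. Suppose either that $\sum_{i=1}^dH_i<d-1$ and $t>0$, or that $\sum_{i=1}^dH_i=d-1$ and $t$ is large enough. Then*

$$\lim_{\varepsilon\to0}\frac{E\,u^\varepsilon(t,x)^2}{(E\,u^\varepsilon(t,x))^2}=\infty.$$

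*In particular, no deterministic multiples of $u^\varepsilon(t,x)$ converge in $L^2$ to a nonzero limit.*

*Proof.* The ratio equals $(Q_t^\varepsilon)^{\otimes2}(\exp J^{\Gamma^\varepsilon})$. By (5.1), each moment of $J^{\Gamma^\varepsilon}$ is the integral, against a positive measure, of a product of two values of the characteristic functional of $Q_t^\varepsilon$. By Lemma A.4, these values are at least the corresponding values for $P_t$, which are positive. Fatou's lemma then shows that the lower limit of the ratio is at least $P_t^{\otimes2}(\exp J^\Gamma)$.

Two independent Brownian paths both stay in $[-h,h]^d$ up to time $t$ with probability at least $c\exp(-Ct/h^2)$. On this event, $J^\Gamma\ge ct^{2H_0}h^{-2a}$. Hence

$$P_t^{\otimes2}(\exp J^\Gamma)\ge c\exp\big(ct^{2H_0}h^{-2a}-Cth^{-2}\big).$$

As $h\to0$, this tends to infinity if $a>1$. It also does so if $a=1$ and $t$ is large, because $2H_0>1$.

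Finally, if $C_\varepsilon u^\varepsilon(t,x)$ had a nonzero limit in $L^2$, so would $|C_\varepsilon|u^\varepsilon(t,x)$. The latter limit would have positive mean, and the ratio would stay bounded. ∎

### 5.2. Singularity of the path measure

**Theorem 5.2.** *Suppose that (1.3) holds and that $2H_0+\sum_{i=1}^dH_i<d+\frac12$. Then $\mu_t$ and $P_t$ are mutually singular for every $t>0$.*

*Proof.* Divide $[0,t]$ into $N$ cells of length $\ell=t/N$, and put

$$\Sigma_N=\sum_{k=1}^N\big(\ell^{-1}|\omega_{k\ell}-\omega_{(k-1)\ell}|^2-d\big).$$

Let $\varepsilon$ be small, depending on $\ell$. Then $\Gamma_0^\varepsilon(r)|\hat\rho_1(\varepsilon_1\theta)|^2\ge c\ell^{-a_0}$ for $|r|\le\ell$ and $|\theta|\le\ell^{-1/2}$, with $c>0$ independent of $\ell$.

Consider the smaller interaction that keeps only pairs of times in the same cell and frequencies $|\theta|\le\ell^{-1/2}$, with the constant weight $c\ell^{-a_0}$. Under it the cells are independent. After Brownian scaling, each cell carries the interaction $\chi Y_*$, where $\chi=c\ell^{\kappa+1}$ and

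$$Y_*=\iint_{0<s<r<1}\int_{|\theta|\le1}\cos\big(\theta\cdot(\omega_r-\omega_s)\big)\,\Theta(d\theta)\,ds\,dr.$$

The variable $Y_*$ is bounded. Gaussian integration by parts gives

$$c_*:=-\operatorname{Cov}_{P_1}(|\omega_1|^2,Y_*)=\iint_{0<s<r<1}\int_{|\theta|\le1}(r-s)^2|\theta|^2e^{-(r-s)|\theta|^2/2}\,\Theta(d\theta)\,ds\,dr>0.$$

For $\lambda>0$, the function $e^{\lambda\Sigma_N}$ is a positive mixture of exponentials of linear functionals of the increments. Lemma A.4 and a Taylor expansion show that, for small $\lambda$ and $\chi$,

$$Q_t^\varepsilon(e^{\lambda\Sigma_N})\le\left(\frac{P_1\big(e^{\lambda(|\omega_1|^2-d)+\chi Y_*}\big)}{P_1(e^{\chi Y_*})}\right)^N\le\exp\Big(N\big(-c_*\lambda\chi+C\lambda^2+C\lambda\chi^2\big)\Big).$$

By weak convergence, the same bound holds for $\bar\mu_t=\mu_t/\mu_t(1)$. Take $\lambda$ to be a small multiple of $\chi$. For large $N$, the inequalities of Markov and Chebyshev give

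$$\bar\mu_t\big(\Sigma_N>-\tfrac12c_*N\chi\big)\le e^{-c'N\chi^2},\qquad P_t\big(\Sigma_N\le-\tfrac12c_*N\chi\big)\le\frac C{N\chi^2}.$$

Since $\kappa<-\frac12$, we have $N\chi^2=c^2t\,\ell^{2\kappa+1}\to\infty$. Both probabilities therefore tend to zero, and the measures are singular. ∎

## Appendix

**Lemma A.1.** *We have $\|\Gamma\|<\infty$, and there is $\gamma>0$ such that, for every mollifier $\rho$ and every Borel function $K$,*

$$\|K*\rho_\varepsilon\|\le C\|K\|,\qquad\|\Gamma*\rho_\varepsilon-\Gamma\|\le C|\varepsilon|^\gamma.$$

*Proof.* Let $0<q<1$. In dimension one, $\int p_v(x-y)|y|^{-q}\,dy\le Cv^{-q/2}$, and this implies $\|\Gamma\|<\infty$. Moreover, $\int\big||y+h|^{-q}-|y|^{-q}\big|\,dy=C|h|^{1-q}$ by scaling. The two facts together give

$$\int p_v(x-y)\big||y+h|^{-q}-|y|^{-q}\big|\,dy\le Cv^{-q/2}\min(1,|h|/\sqrt v)^{1-q}.\tag{A.1}$$

Next, if $S$ is a real random variable with density at most $C(1+|s|)^{-3}$, then

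$$E\big||r+hS|^{-q}-|r|^{-q}\big|\le C|r|^{-q}\min(1,h/|r|),\qquad h>0.\tag{A.2}$$

To see this, scale to $h=1$. For $|r|\le1$, use the boundedness of the density. For $|r|>1$, use the mean value theorem on $\{|S|\le|r|/2\}$, and the decay of the density on the complement.

Now write $K*\rho_\varepsilon(r,y)=E\,K(r-\varepsilon_0S,y-\varepsilon_1S')$, where $(S,S')$ has density $\rho$. The first inequality of the lemma follows from (A.2) with $q=b_0$. For the second, shift the $d+1$ factors of $\Gamma$ one at a time. If $\gamma\le\min_i(2H_i-1)$, then (A.1) and (A.2) give

$$\int p_v(x-y)|\Gamma*\rho_\varepsilon-\Gamma|(r,y)\,dy\le C|r|^{-a_0}v^{-a}\Big[\Big(\frac{\varepsilon_0}{|r|}\Big)^\gamma+\Big(\frac{\varepsilon_1}{\sqrt v}\Big)^\gamma\Big].$$

It suffices to require in addition that $\gamma\le\min(b_0-a_0,b-a)$. ∎

The next lemma is a conditional form of Khasminskii's lemma.

**Lemma A.2.** *Let $t\le T$, and let $V\ge0$ satisfy $p_v*V(r,\cdot)\le\Lambda(v\wedge1)^{-b}$ for all $r$ and $v$. Let $\pi$ be a partition of $[0,t]$ with $n$ intervals of length at most $h$. There is $C_T$ such that, with $q=C_T\Lambda h^{1-b}$,*

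$$G_t\Big(\int_0^tV(r,\omega_r)\,dr\,\Big|\,\pi\Big)\le qn,$$

*and, if $q\le\frac12$,*

$$G_t\Big(\exp\int_0^tV(r,\omega_r)\,dr\,\Big|\,\pi\Big)\le e^{2qn}.$$

*Here the conditioning is on the values of the path at the points of $\pi$. Consequently, for $\lambda>0$, $\|K\|\le R$ and $x_1,\dots,x_p\in\mathbb R^d$,*

$$G_t^{\otimes p}\Big(\exp\Big(\lambda\sum_{j<k}J^{|K|}(x_j+\omega^j,x_k+\omega^k)\Big)\Big)\le C(p,\lambda,R,T).$$

*Proof.* Given its values on $\pi$, the path consists of independent bridges. Consider the bridge that ends at time $s_j$, and condition on its past up to a time $s$. For $s<r<s_j$, each coordinate of $\omega_r$ is then Gaussian with variance

$$\frac{2(r-s)(s_j-r)}{s_j-s}\ge\min(r-s,s_j-r).$$

Since $b<1$, the conditional mean of $\int_s^{s_j}V(r,\omega_r)\,dr$ is at most $q$. This proves the first bound.

Ordering the times and conditioning successively, we see that the $k$th moment of the integral over one bridge is at most $k!\,q^k$. Its exponential moment is thus at most $(1-q)^{-1}\le e^{2q}$, which proves the second bound.

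For the last assertion, integrate the paths in the order $\omega^p,\omega^{p-1},\dots$. Given the earlier paths, $\omega^k$ sees a potential with $\Lambda\le Cp\lambda R$, because $b_0<1$. Apply the second bound with a partition fine enough that $q\le\frac12$. ∎

**Lemma A.3.** *Let $g$ be an even function on $\mathbb R^d$ with $\int g=0$ and $|g|\le p_{2\ell}$. For $\tau\ge\ell$ we have $|g*p_{\tau-\ell}|\le C(\ell/\tau)\,p_{2\tau}$, where $C$ depends only on $d$.*

*Proof.* If $\tau\le3\ell$, use $|g*p_{\tau-\ell}|\le p_{\tau+\ell}\le A_0p_{2\tau}$. Otherwise put $v=\tau-\ell\ge2\tau/3$. The moments of $g$ of orders zero and one vanish, so

$$g*p_v(y)=\int_0^1(1-s)\int g(z)\,\big\langle z,\nabla^2p_v(y-sz)z\big\rangle\,dz\,ds.$$

We have $|\nabla^2p_v|\le Cv^{-1}p_{3v/2}$ and $|z|^2p_{2\ell}(z)\le C\ell p_{3\ell}(z)$. Hence

$$|g*p_v|\le C\frac\ell v\int_0^1p_{3v/2+3s^2\ell}\,ds.$$

All the variances in this integral lie in $[\tau,2\tau]$, and the result follows. ∎

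For a step function $g:[0,t]\to\mathbb R^d$, write $\omega(g)=\int_0^tg\cdot d\omega$. The following inequalities are due to Ginibre [8] and Fröhlich and Park [7]. We include the short proof.

**Lemma A.4.** *For a finite positive measure $\mathfrak m$ on step functions, let $Q^{\mathfrak m}$ be the probability measure proportional to $\exp\big(\int\cos\omega(g)\,\mathfrak m(dg)\big)P_t$. For every step function $h$, the quantity $Q^{\mathfrak m}(e^{i\omega(h)})$ is nondecreasing in $\mathfrak m$, and $Q^{\mathfrak m}(e^{\omega(h)})$ is nonincreasing in $\mathfrak m$.*

*Proof.* By symmetry, the two exponentials can be replaced by $\cos\omega(h)$ and $\cosh\omega(h)$. Differentiating along a segment of measures, it is enough to show that the covariances of these functions with $\cos\omega(g)$ under $Q^{\mathfrak m}$ are nonnegative and nonpositive, respectively.

Express a covariance as half the expected product of the differences between two independent copies $\omega,\omega'$. Write $\omega=\zeta+\zeta'$ and $\omega'=\zeta-\zeta'$. Under $P_t^{\otimes2}$, the processes $\zeta$ and $\zeta'$ are independent and have the same law. We have

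$$\begin{aligned}\cos\omega(g)+\cos\omega'(g)&=2\cos\zeta(g)\cos\zeta'(g),\\\cos\omega(g)-\cos\omega'(g)&=-2\sin\zeta(g)\sin\zeta'(g),\\\cosh\omega(h)-\cosh\omega'(h)&=2\sinh\zeta(h)\sinh\zeta'(h).\end{aligned}$$

Expand the exponential weight using the first identity. The first covariance becomes a positive combination of squares of real expectations, and the second becomes the negative of such a combination. ∎
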